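\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\dd{\mathrm{d}}
\def\eps{\varepsilon}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf Local limit theorem and boundary local time for critical branching L\'evy processes in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(Z_t)_{t\ge0}$ be a critical branching L\'evy process in dimension $d<2/(\alpha-1)$, where $\alpha\in(1,2]$ is the index of the offspring law. For a bounded set $A$, we find the asymptotics of $\P(Z_t(A)=k)$ for all $k$ between $1$ and the typical size of $Z_t(A)$. The decay exponent is given by the principal eigenvalue of a killed Ornstein--Uhlenbeck operator. We then prove that the sites carrying exactly $k$ particles, and the boundary of the occupied set, converge after rescaling to multiples of a single random measure, jointly with the convergence of $Z_t$ to super-Brownian motion. On the line, second moments of the offspring law and of the motion suffice. In that case $\P(Z_t(A)=k)$ is asymptotic to a constant times $t^{-1/2-\lambda_0}$, where $\lambda_0\in(\frac12,1)$ is the exponent of Mueller, Mytnik and Perkins, and the number of boundary sites is of order $t^{1-\lambda_0}$. The limit measure is then the boundary local time of Hughes, which gives the limit theorem that he proposed.
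\end{abstract}

\section{Introduction and main results}

\subsection{Background introduction and motivation}

A branching L\'evy process starts with one particle at a point $x$. The particle moves as a L\'evy process $(\xi_t,\mathbf P_x)$ for an exponential time of rate $\beta>0$. It is then replaced, at its last position, by $k$ particles with probability $p_k$, and these evolve independently by the same rule. We write $Z_t$ for the point measure of the particles alive at time $t$, and $\P_x,\E_x$ for the law and the expectation. Throughout, the process is critical: $\sum_k kp_k=1$ and $p_1<1$.

The basic local question is to describe the law of $Z_t(A)$ for a bounded set $A$. Without motion, the corresponding question is answered by the local limit theorem of Kesten, Ney and Spitzer \cite{KNS}; see also \cite{NV}. With motion, the answer depends on the dimension.

Consider first a branching random walk with finite offspring variance. When $d\ge3$, Rapenne \cite{Rapenne} showed that $\P(Z_n(A)>0)$ is of order $n^{-d/2}$ and that, given this event, the configuration in $A$ converges without normalization. Lalley and Zheng \cite{LZ} studied the number $R_n(k)$ of sites with exactly $k$ particles at time $n$. They proved that, given survival,
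\begin{equation}\label{LZ}
\big(n^{-1}R_n(k)\big)_{k\ge1}\ \stackrel{\mathrm d}{\Longrightarrow}\ (c_k\,\mathcal E)_{k\ge1},
\end{equation}
where the $c_k$ are constants and $\mathcal E$ is the limit of the rescaled total mass. When $d=2$, Bai, Chen and Lin \cite{BCL} found the asymptotics of $\P(Z_n(A)>0)$, of order $1/(n\log n)$, and an exponential limit for $Z_n(A)/\log n$. For binary branching Brownian motion, conditional limit theorems in every dimension go back to Lee \cite{Lee}.

When $d=1$, Hou, Ren and Song \cite{HRS} treated branching L\'evy processes with offspring index $\alpha\in(1,2]$. Assuming that $\xi_1$ has a moment of order larger than $2\alpha/(\alpha-1)$, they proved that
\begin{equation}\label{HRS}
\lim_{t\to\infty}t^{\frac1{\alpha-1}}\,\P_{\sqrt ty}(Z_t(A)>0)=\N_y(Y_1(0)>0),
\end{equation}
where $Y_1$ is the density of super-Brownian motion at time $1$ and $\N_y$ is the excursion measure. They also showed that, given $Z_t(A)>0$, the variable $t^{\frac12-\frac1{\alpha-1}}Z_t(A)$ converges in law to a multiple of $Y_1(0)$. These results see only the large values of $Z_t(A)$. They do not give the order of $\P(Z_t(A)=1)$, the dependence of local survival on $A$, or an analogue of \eqref{LZ}.

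Such questions concern the boundary of the population, whose continuum counterpart is known to be intricate. For $\alpha=2$, Mueller, Mytnik and Perkins \cite{MMP} showed that the probability of $\{0<Y_1(0)<\zeta\}$ is of order $\zeta^{2\lambda_0-1}$. Here $\lambda_0\in(\frac12,1)$ is an eigenvalue with numerical value about $0.8882$ (see \cite{HP}). The boundary of $\{Y_1=0\}$ has dimension $2-2\lambda_0$ \cite{MMP,HP}. Hughes \cite{Hughes} constructed on it the \emph{boundary local time}
\begin{equation}\label{BLT}
L^{\mathrm H}(\dd x)=\lim_{\lambda\to\infty}\lambda^{2\lambda_0}\,Y_1(x)e^{-\lambda Y_1(x)}\,\dd x .
\end{equation}
In the introduction of \cite{Hughes}, he proposed proving that the discrete local times of approximating particle systems converge to this measure.

In this paper we prove a local limit theorem for $Z_t(A)$, the low-dimensional analogue of \eqref{LZ}, and the convergence proposed by Hughes. We do so for all $\alpha\in(1,2]$ and in all dimensions below the critical one. We make the following assumptions.

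\begin{itemize}
\item[{\bf(H1)}] Either $\sum_kk^2p_k<\infty$, in which case $\alpha:=2$, or $n^\alpha\sum_{k\ge n}p_k$ has a limit in $(0,\infty)$ for some $\alpha\in(1,2)$. Moreover $d<2a$, where
\[a:=\frac1{\alpha-1}.\]
\item[{\bf(H2)}] Under $\mathbf P_0$, $\xi_1$ is centered and its covariance matrix is the identity.
\item[{\bf(H3)}] Either the state space is $E=\R^d$ and the law of $\xi_1$ has a non-zero absolutely continuous part, or $E$ is a lattice of rank $d$ in $\R^d$ and $\xi$ is a compound Poisson process whose jumps generate the group $E$.
\end{itemize}
Thus $\alpha=2$ forces $d=1$. A moment condition {\bf(H4)}, which is automatic when $\alpha=2$, is stated below. We denote by $\ell$ the Lebesgue measure if $E=\R^d$, and the counting measure times the covolume if $E$ is a lattice. By a standard Abelian theorem, {\bf(H1)} implies that for some $\mathcal C\in(0,\infty)$,
\begin{equation}\label{psi}
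\psi(v):=\beta\Big(\sum_{k\ge0}p_k(1-v)^k-(1-v)\Big)\ \sim\ \varphi(v):=\mathcal Cv^\alpha,\qquad v\downarrow0 .
\end{equation}

\subsection{Critical super-Brownian motion and the boundary exponent}

Let $X$ be super-Brownian motion on $\R^d$ with branching mechanism $\varphi$, and let $\N_y$ be its excursion measure; see \cite{Li}. For bounded $f\ge0$, the function $v_f(t,y)=\N_y(1-e^{-X_t(f)})$ is the bounded solution of
\begin{equation}\label{PDE}
\partial_tv=\tfrac12\Delta v-\varphi(v)\quad\text{on }(0,\infty)\times\R^d
\end{equation}
with initial value $f$. Started from a finite measure $\mu$, the process satisfies $\E_\mu e^{-X_t(f)}=e^{-\mu(v_f(t))}$. Also $\N_y(X_t\neq0)=(a/\mathcal Ct)^a$.

We use the following facts, which hold because $d<2a$. For each $\lambda\in(0,\infty]$, equation \eqref{PDE} has exactly one non-negative classical solution $V_\lambda$ such that, as $t\downarrow0$,
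\begin{equation}\label{trace}
\int_{|x|<1}V_\lambda(t,x)\,\dd x\to\lambda,\qquad\int_{\mathcal K}V_\lambda(t,x)\,\dd x\to0\quad\text{for all compact }\mathcal K\not\ni0 ;
\end{equation}
see \cite[Theorem 3.5]{MV}. We have $V_\lambda\uparrow V:=V_\infty$ as $\lambda\uparrow\infty$ \cite{KP}. Finally, by \cite{BPT}, $V(t,x)=t^{-a}F(x/\sqrt t)$, where $F$ is positive, smooth and radial, and
\begin{equation}\label{Fdecay}
F(y)\le C(1+|y|)^{2a-d}e^{-|y|^2/2}.
\end{equation}
We will see in Subsection \ref{ss:first} that $V_\lambda(1,y)=\int(1-e^{-\lambda\zeta})\,n_y(\dd\zeta)$ for a measure $n_y$ on $(0,\infty)$ of mass $F(y)$. When $d=1$, $n_y$ is the distribution of $Y_1(0)$ under $\N_y$, restricted to $(0,\infty)$; see \cite{HRS}.

Let $\phi$ be the standard normal density on $\R^d$, put $U:=\varphi'(F)$, and consider
\[
H:=-\tfrac12\Delta+\tfrac12y\cdot\nabla+U\qquad\text{on }L^2(\phi(y)\dd y).
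\]
This self-adjoint operator has compact resolvent, and its semigroup is positivity improving. Hence its lowest eigenvalue $\Lambda$ is simple and has a positive continuous eigenfunction $h$, which we normalize by $\int h^2\phi=1$. Set
\[
\Phi:=h\phi,\qquad\gamma:=\Lambda-a+\frac d2,\qquad\kappa:=\frac{\gamma}{a-d/2}.
\]
For $\alpha=2$, $H$ is the operator of \cite{MMP}, so that $\Lambda=\lambda_0$ and $\kappa=2\lambda_0-1$. We write $\phi_t(x)=t^{-d/2}\phi(x/\sqrt t)$ and $\Phi_t(x)=t^{-d/2}\Phi(x/\sqrt t)$. The eigenvalue equation says that
\begin{equation}\label{linsol}
w(t,x)=t^{-\Lambda}\Phi_t(x)\quad\text{solves}\quad\partial_tw=\tfrac12\Delta w-\varphi'(V)w .
\end{equation}

\begin{lemma}\label{L:spec}
(i) We have $0<\gamma<\frac12$. In particular $a-\frac d2<\Lambda<a$.

(ii) For some $\delta>0$, the $C^{2,\delta}$ norms of $F$ and $\Phi$ on the unit ball centered at $y$ are $O(e^{-|y|^2/4})$.
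\end{lemma}
The proof is given in Section \ref{S:4}. Our last assumption is
\begin{itemize}
\item[{\bf(H4)}] $\mathbf E_0|\xi_1|^q<\infty$ for some $q>2\Lambda$.
\end{itemize}
By Lemma \ref{L:spec}, $q=2a-d+1$ is enough. In particular {\bf(H4)} follows from {\bf(H2)} when $\alpha=2$.

\subsection{Main results}

In this subsection, $A\subset E$ is a bounded Borel set with $\ell(A)>0$, and the points $x_t\in E$ satisfy $x_t/\sqrt t\to y\in\R^d$. Given $Z_t(A)>0$, the typical size of $Z_t(A)$ is
\[b_t:=\ell(A)\,t^{a-d/2}.\]
We write $s(b)$ for the inverse function of $t\mapsto b_t$.

\begin{thrm}\label{thm1}
Assume {\bf(H1)}--{\bf(H4)}. There are a function $\m$, regularly varying at infinity with index $-\Lambda$, and a constant $c_\star>0$, both independent of $A$ and $y$, with the following properties.

(i) There are constants $\pi_k(A)\in(0,\infty)$ such that, for any $K_t=o(b_t)$, uniformly in $1\le k\le K_t$,
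\[
\P_{x_t}(Z_t(A)=k)\ \sim\ \pi_k(A)\,\Phi(y)\,t^{-d/2}\,\m(t),\qquad t\to\infty .
\]

(ii) The measure $n_y$ has a continuous density $\mathsf f_y$ on $(0,\infty)$, and
\[
\lim_{t\to\infty}\ \sup_{k\ge1}\ \Big|t^ak\,\P_{x_t}(Z_t(A)=k)-\frac k{b_t}\,\mathsf f_y\Big(\frac k{b_t}\Big)\Big|=0 .
\]

(iii) As $k\to\infty$ and $\zeta\downarrow0$ respectively,
\[
\pi_k(A)\sim\frac{c_\star\,\ell(A)}{k^2\,\m(s(k))},\qquad\mathsf f_y(\zeta)\sim c_\star\,\Phi(y)\,\zeta^{\kappa-1}.
\]

(iv) If $A'\supset A$ is a bounded Borel set with $\ell(A'\setminus A)>0$, then for some $\pi(A,A')\in(0,\infty)$,
\[
\P_{x_t}(Z_t(A')>0)-\P_{x_t}(Z_t(A)>0)\ \sim\ \pi(A,A')\,\Phi(y)\,t^{-d/2}\,\m(t).
\]
\end{thrm}

\begin{thrm}\label{thm2}
Assume {\bf(H1)}--{\bf(H4)}. One can take $\m(t)=t^{-\Lambda}$ in each of the following cases:

(a) $\alpha=2$;

(b) for some $\delta>0$, $\mathbf E_0|\xi_1|^{2+\delta}<\infty$ and $\psi'(v)=\varphi'(v)(1+O(v^\delta))$ as $v\downarrow0$.
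\end{thrm}

\begin{remark}\rm
On the line, with second moments only, we therefore have
\[
\P_{x_t}(Z_t(A)=k)\sim\pi_k(A)\,\Phi(y)\,t^{-\frac12-\lambda_0}\quad\text{uniformly for }k=o(\sqrt t),
\]
with $\pi_k(A)\sim c_\star\ell(A)^{1-2\lambda_0}k^{2\lambda_0-2}$ as $k\to\infty$. Part (iv) identifies the order at which the set $A$, absent from the limit in \eqref{HRS}, affects local survival. Part (iii) sharpens the two-sided left tail bound of \cite{MMP} to an asymptotic formula for the density of $Y_1(0)$. Case (b) includes the offspring generating function $z+\alpha^{-1}(1-z)^\alpha$.
\end{remark}

We turn to the occupation statistics. A \emph{pattern} is a function of a point measure $\mu$ of one of the forms
\[
\Theta(\mu)=1_{\{\mu(A)=k\}}\quad(k\ge1),\qquad\Theta(\mu)=1_{\{\mu(A)=0,\ \mu(A')>0\}},
\]
with $A,A'$ as in Theorem \ref{thm1}. We put $\pi(\Theta):=\pi_k(A)$ in the first case and $\pi(\Theta):=\pi(A,A')$ in the second. Define random measures on $\R^d$ by
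\[
Z^{(t)}_r(\chi):=\frac1{t^a}\int\chi\Big(\frac x{\sqrt t}\Big)Z_{rt}(\dd x),\qquad
N^\Theta_t(\chi):=\frac1{t^a\m(t)}\int\chi\Big(\frac x{\sqrt t}\Big)\,\Theta\big(Z_t(x+\cdot)\big)\,\ell(\dd x).
\]
On a lattice, $N_t^\Theta$ counts the sites at which the pattern occurs. For $\eps\in(0,1)$ and a finite measure $\mu$ on $\R^d$, let
\begin{gather*}
\mathsf S_\eps(\mu,x):=\eps^{-\Lambda}\mu(\Phi_\eps(\cdot-x)),\qquad\mathsf T_\eps(\mu,x):=\mu(V(\eps,\cdot-x)),\\
L_\eps(\mu;\dd x):=\mathsf S_\eps(\mu,x)\,e^{-\mathsf T_\eps(\mu,x)}\,\dd x .
\end{gather*}

\begin{thrm}\label{thm3}
Assume {\bf(H1)}--{\bf(H4)}.

(i) As $\eps\downarrow0$, $L_\eps(X_{1-\eps};\cdot)$ converges weakly, $\N_y$-a.e., to a finite measure $L$, and $\N_y(L(\dd x))=\Phi(x-y)\,\dd x$. When $\alpha=2$, $L$ is a constant multiple of the boundary local time \eqref{BLT}.

(ii) For any patterns $\Theta_1,\dots,\Theta_n$, as $t\to\infty$,
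\begin{align*}
&\Big(\big(Z_1^{(t)},N_t^{\Theta_1},\dots,N_t^{\Theta_n}\big),\ \P_{x_t}(\cdot\mid Z_t\neq0)\Big)\\
&\qquad\stackrel{\mathrm d}{\Longrightarrow}\
\Big(\big(X_1,\pi(\Theta_1)L,\dots,\pi(\Theta_n)L\big),\ \N_y(\cdot\mid X_1\neq0)\Big)
\end{align*}
for the weak topology on finite measures.
\end{thrm}

\begin{remark}\rm
Let $E=\mathbb Z$ and $\alpha=2$. By \cite[Theorem 1.2]{HP}, $L(\R)>0$ a.e.\ on $\{X_1\ne0\}$. Given survival, the number of sites with exactly $k$ particles, divided by $t^{1-\lambda_0}$, converges in law to $\pi_k(\{0\})L(\R)$, jointly in $k$. This is the analogue of \eqref{LZ}, with the boundary local time in place of the total mass. Taking $A=\{0\}$ and $A'=\{0,1\}$ gives the same statement for the number of maximal intervals of occupied sites.
\end{remark}

\begin{remark}\rm
Assumption {\bf(H3)} excludes the singular non-lattice motions allowed in \cite{HRS}. On the other hand, we need no condition on $\partial A$, and our moment condition is weaker. For $\alpha<2$ we compute the mean of $L$, so that $L$ is non-trivial, but we do not prove that $L\neq0$ a.e.\ on $\{X_1\ne0\}$.
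\end{remark}

Our starting point is the idea of \cite{MMP} that linearizing \eqref{PDE} at $V$ leads to a killed Ornstein--Uhlenbeck process. For the particle system, the potential in the linearized equation is only asymptotically self-similar, with no rate, and the errors accumulate over $\log t$ scales. We therefore compare the linearized equations with one another rather than with their limit. Any two of the relevant potentials merge at a polynomial rate, because $\gamma>0$. Proposition \ref{P:ref} uses a Lyapunov argument of a kind familiar from the theory of quasi-stationary distributions \cite{CV}. The truncated second moment argument for Theorem \ref{thm3} is modeled on the one used for multiplicative chaos in \cite{Ber}.

Section \ref{S:2} contains the estimates for the motion, the first-order asymptotics and the analysis of the linearized equation. The three theorems are proved in Section \ref{S:3}, and Lemma \ref{L:spec} in Section \ref{S:4}. We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $f\asymp g$ if also $g\lesssim f$. The norm $\|\cdot\|_\infty$ is a supremum, not an essential supremum. For Potter's bounds, Karamata's theorem and the monotone density theorem we refer to \cite{BGT}.

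\section{Preliminaries}\label{S:2}

From now on {\bf(H1)}--{\bf(H4)} are in force. We fix $q\ge1$ with $q>2\Lambda$ and $\mathbf E_0|\xi_1|^q<\infty$, and put
\[\rho(y):=1+|y|^q,\qquad B_t:=\{x\in E:|x|\le\sqrt t\}.\]

\subsection{Some estimates involving the killed Ornstein--Uhlenbeck process}

If $\mathbf B$ is a standard Brownian motion, then $e^{-\tau/2}(y+\mathbf B_{e^\tau-1})$, $\tau\ge0$, is the diffusion with generator $\frac12\Delta-\frac12y\cdot\nabla$. Let $\mathsf k_\tau(y,y')$ be its transition density when it is killed at rate $U$. Fix $\eta_0>0$ such that $\Lambda+\eta_0$ exceeds neither $q/2$ nor the second eigenvalue of $H$.

\begin{lemma}\label{L:OU}
We have $h(y)\lesssim(1+|y|)^{2\Lambda}$. For $R\ge100$, $|y|\le\sqrt R/10$ and $y'\in\R^d$,
\[
\big|R^\Lambda\mathsf k_{\log R}(y,y')-h(y)\Phi(y')\big|\lesssim R^{-\eta_0}\rho(y)\,e^{-|y'|^2/4}.
\]
\end{lemma}
\pf Let $\|\cdot\|_2$ and $(\cdot,\cdot)$ refer to $L^2(\phi)$. The kernel of $e^{-\tau H}$ is $\mathsf k_\tau(y,y')/\phi(y')$, and it is bounded by the Mehler kernel. Hence, for $\tau\ge\log2$,
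\begin{equation}\label{Mehler}
\|\mathsf k_\tau(y,\cdot)/\phi\|_2^2\le(1-e^{-2\tau})^{-d/2}\exp\Big\{\frac{|y|^2}{1+e^\tau}\Big\}.
\end{equation}
Put $\tau_y=\log(2+|y|^2)$ and $G=\mathsf k_{\tau_y}(y,\cdot)/\phi$. Then $\|G\|_2\lesssim1$ and $(G,h)=e^{-\Lambda\tau_y}h(y)$, which gives the bound on $h$. For $\tau=\log R$ we have $\tau\ge\tau_y+1$, and
\[
\mathsf k_\tau(y,\cdot)/\phi-e^{-\Lambda\tau}h(y)h=e^{-H}e^{-(\tau-\tau_y-1)H}\big(G-(G,h)h\big).
\]
By the spectral gap and \eqref{Mehler} at time $1$, the right-hand side at $y'$ is at most $Ce^{-(\Lambda+\eta_0)(\tau-\tau_y)}e^{|y'|^2/4}$ in absolute value. Multiply by $R^\Lambda\phi(y')$ and use $e^{(\Lambda+\eta_0)\tau_y}\lesssim\rho(y)$.
\epf

\subsection{Estimates for the L\'evy process}

Let $P_t$ be the semigroup of $\xi$, and put $\phi_t*g(x):=\int\phi_t(z-x)g(z)\ell(\dd z)$.

\begin{lemma}\label{L:Levy}
(i) For $t\ge1$ we can write $\mathbf P_0(\xi_t\in\dd x)=\mathsf p_t(x)\ell(\dd x)+\varrho_t(\dd x)$, where $\mathsf p_t,\varrho_t\ge0$, $\varrho_t(E)\lesssim e^{-ct}$, and $t^{d/2}\|\mathsf p_t-\phi_t\|_\infty$ is bounded and tends to $0$.

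(ii) The family $(t^{-q/2}|\xi_t|^q)_{t\ge1}$ is uniformly integrable under $\mathbf P_0$.
\end{lemma}
\pf On a lattice, (i) is the classical local limit theorem, with $\varrho_t=0$. If $E=\R^d$, write the law of $\xi_1$ as $\theta\mu_1+(1-\theta)\mu_2$, where $\theta\in(0,1)$ and the probability $\mu_1$ has a bounded density. Expand its $\lfloor t\rfloor$-th convolution power, convolve with the law of $\xi_{t-\lfloor t\rfloor}$, and put into $\varrho_t$ the terms with fewer than two factors $\mu_1$. Outside any neighborhood of $0$, the Fourier transform of the rest is $O(e^{-ct})|\hat\mu_1|^2$, and $|\hat\mu_1|^2$ is integrable. So the usual proof by Fourier inversion gives (i).

Part (ii) follows from {\bf(H2)} if $q\le2$, and from the convergence of moments in the central limit theorem \cite{vB} if $q>2$.
\epf

By (i) and Scheff\'e's lemma, as $t\to\infty$, uniformly in $g$,
\begin{equation}\label{LLT}
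\|P_tg-\phi_t*g\|_\infty\le\min\big\{o(1)\|g\|_\infty,\ \ o(t^{-d/2})\ell(|g|)+Ce^{-ct}\|g\|_\infty\big\}.
\end{equation}
Moreover, for all $t\ge0$,
\begin{equation}\label{smooth}
\|P_tg\|_\infty\lesssim(1+t)^{-d/2}\ell(|g|)+e^{-ct}\|g\|_\infty .
\end{equation}
For $t\ge1$ and a Borel function $g$ on $E$, define
\[
\|g\|_t:=\int\rho\Big(\frac x{\sqrt t}\Big)|g(x)|\,\ell(\dd x)+t^{d/2}\|g\|_\infty,\qquad\langle g\rangle_t:=\int h\Big(\frac x{\sqrt t}\Big)g(x)\,\ell(\dd x).
\]
Then $|\langle g\rangle_t|\lesssim\|g\|_t$, $\|\Phi_t\|_t\asymp1$, and $\langle\Phi_t\rangle_t\to1$. By (ii), for $r\le t$,
\begin{equation}\label{weight}
\int\rho(x/\sqrt t)\,P_r|g|(x)\,\ell(\dd x)\lesssim\int\rho(z/\sqrt t)\,|g(z)|\,\ell(\dd z).
\end{equation}
Together with \eqref{smooth}, this gives
\begin{equation}\label{basic}
\|P_rg\|_t\lesssim\|g\|_s\qquad\text{for }1\le s\le t,\quad t-s\le r\le t .
\end{equation}

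\subsection{Evolution equation for $(Z_t)_{t\ge0}$}

The function $\psi'(v)=\beta(1-\sum_kkp_k(1-v)^{k-1})$ is increasing and concave on $[0,1]$, with $\psi'(0)=0$ and $\psi'\le\beta$. By the monotone density theorem, $\psi'(v)\sim\varphi'(v)$ as $v\downarrow0$. Hence
\begin{equation}\label{Holder}
|\psi'(u)-\psi'(v)|\le\psi'(|u-v|)\lesssim|u-v|^{1/a}.
\end{equation}
For a Borel function $f:E\to[0,1]$, let $\Pi_f(\mu):=\prod_{z\in\mu}(1-f(z))$, where atoms are counted with multiplicity, and let $u_f(t,x):=1-\E_x\Pi_f(Z_t)$. Conditioning on the first branching gives the usual equation
\begin{equation}\label{evol}
u_f(t)=P_tf-\int_0^tP_{t-r}\psi(u_f(r))\,\dd r .
\end{equation}
For $f=1$ this reads $v'=-\psi(v)$. Therefore, for every $f$,
\begin{equation}\label{surv}
u_f(t,x)\le\P(Z_t\ne0)\sim(a/\mathcal Ct)^a .
\end{equation}
A \emph{solution on $[s,\infty)$} is a function of the form $u(t)=u_f(t-s)$. For a bounded Borel potential $W\ge0$, put
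\[
P^W_{s,t}g(x):=\mathbf E_x\Big[\exp\Big\{-\int_0^{t-s}W(t-r,\xi_r)\,\dd r\Big\}g(\xi_{t-s})\Big].
\]
If $u,\tilde u$ are solutions on $[s,\infty)$, the Feynman--Kac formula gives
\begin{equation}\label{diff}
u(t)-\tilde u(t)=P_{s,t}^{\psi[u,\tilde u]}\big(u(s)-\tilde u(s)\big),\qquad\psi[u,\tilde u]:=\int_0^1\psi'(\theta u+(1-\theta)\tilde u)\,\dd\theta .
\end{equation}
In particular $u_f(t)=P_{0,t}^{\psi[u_f,0]}f\le P_tf$. So, whenever $0\le W\le\psi'(u_f)$ and $g\ge0$,
\begin{equation}\label{lower}
\max\Big\{e^{-\beta t},\ \exp\Big(-C\int_0^t\|P_rf\|_\infty^{1/a}\dd r\Big)\Big\}P_tg\le P^W_{0,t}g\le P_tg .
\end{equation}

We also need the spine form of the many-to-one formula; see, for example, \cite{HH}. The expectation of a sum over the particles of $Z_t$ equals an expectation for one marked particle that moves as $\xi$. At rate $\beta$ this particle releases a group of particles, of size $k-1$ with probability $kp_k$, and each of them starts an independent copy of the branching process. The exponential formula for Poisson processes then gives
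\begin{equation}\label{mto}
\E_x\Big[\sum_{z\in Z_t}g(z)\,\Pi_f(Z_t-\delta_z)\Big]=P^{\psi'(u_f)}_{0,t}g(x).
\end{equation}

\subsection{First-order asymptotics}\label{ss:first}

The \emph{$t$-rescaling} of $u$ is the function $(r,y)\mapsto t^au(tr,\sqrt ty)$. On a lattice, locally uniform convergence of rescalings refers to the points where they are defined.

\begin{lemma}\label{L:compact}
Let $t_n\to\infty$ and $0\le s_n=o(t_n)$.

(i) If $u_n$ is a solution on $[s_n,\infty)$, then a subsequence of the $t_n$-rescalings of $u_n$ converges, locally uniformly on $(0,\infty)\times\R^d$, to a non-negative classical solution of \eqref{PDE}.

(ii) Let $f_n=\lambda_nt_n^{d/2-a}1_{A_n}/\ell(A_n)$, where $A_n\subset B_{s_n}$, $\inf_n\ell(A_n)>0$ and $\lambda_n\to\lambda\in(0,\infty)$. Then the $t_n$-rescalings of $u_{f_n}$ converge to $V_\lambda$. Moreover,
\begin{equation}\label{Vbounds}
\lambda e^{-C\lambda^{1/a}}\phi\le V_\lambda(1,\cdot)\le\lambda\phi,\qquad\text{and hence}\qquad F\gtrsim\phi .
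\end{equation}
\end{lemma}
\pf (i) Call the rescalings $v_n$. By \eqref{surv}, they are eventually bounded on $\{r\ge r_0\}$ for each $r_0>0$. Let $r\ge2r_0$, $\delta<r_0$ and $r'\in[r,r+\delta]$. By \eqref{evol} and \eqref{LLT}, $v_n(r',\cdot)$ is within $C(r_0)\delta+o(1)$ of the Gaussian average of $v_n(r-\delta,\cdot)$ with variance $r'-r+\delta$. For fixed $\delta$, these averages are equicontinuous in $(r',y)$. So the Arzel\`a--Ascoli argument gives a convergent subsequence. Since $t^{a+1}\psi(t^{-a}v)\to\varphi(v)$ locally uniformly, the limit solves the integral form of \eqref{PDE} between any two positive times. It is therefore a classical solution.

(ii) By \eqref{smooth}, $\|P_rf_n\|_\infty\lesssim\lambda t_n^{d/2-a}r^{-d/2}$. So \eqref{lower} and \eqref{LLT} show that any limit point $v$ satisfies
\[
\lambda\exp\{-C\lambda^{1/a}r^{1-d/(2a)}\}\,\phi_r\le v(r,\cdot)\le\lambda\phi_r .
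\]
Thus $v$ satisfies \eqref{trace}, and $v=V_\lambda$.
\epf

For $K\ge1$, let $\mathcal U_K$ be the set of pairs $(s,u)$ such that $s\ge1$, $u$ is a solution on $[s,\infty)$, and
\[
u(s)\ge K^{-1}s^{-a}1_{B_s},\qquad\|u(s)\|_s\le Ks^{d/2-a}.
\]

\begin{prop}\label{P:first}
Uniformly over $(s,u)\in\mathcal U_K$, we have $\|u(t)\|_t\lesssim t^{d/2-a}$ for $t\ge s$, and
\[
\sup_{x\in E}\big|t^au(t,x)-F(x/\sqrt t)\big|\to0\qquad\text{as }t/s\to\infty .
\]
\end{prop}
\pf First, $u(t)\le\min\{Ks^{-a},\P(Z_{t-s}\ne0)\}\lesssim t^{-a}$. Put $S(t)=(\int|x|^qu(t,x)\ell(\dd x))^{1/q}$ and $\varsigma=(q+d-2a)/(2q)$. Note that $\varsigma>0$, since $q>2\Lambda>2a-d$. For $D\ge1$, splitting at $|x|=D\sqrt t$ gives
\[
\ell(u(t))\le CD^dt^{d/2-a}+(D\sqrt t)^{-q}S(t)^q .
\]
For $t\le t'\le2t$ we have $u(t')\le P_{t'-t}u(t)$. By Minkowski's inequality,
\[
S(t')\le S(t)+C\sqrt t\,\ell(u(t))^{1/q}\le(1+C/D)S(t)+C_Dt^\varsigma .
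\]
Choose $D$ with $1+C/D<2^\varsigma$ and iterate from time $s$. This gives $S(t)\lesssim t^\varsigma$, and the first claim follows.

Now let $(s_n,u_n)\in\mathcal U_K$ and $t_n/s_n\to\infty$, and let $v$ be a limit point of the rescalings. By Fatou's lemma, $\int|y|^qv(r,y)\dd y\lesssim r^{q\varsigma}$, which tends to $0$ as $r\downarrow0$. For each $\lambda<\infty$ and large $n$, we have $u_n(s_n)\ge\lambda t_n^{d/2-a}1_{B_{s_n}}/\ell(B_{s_n})$. Hence $v\ge V_\lambda$ by Lemma \ref{L:compact}(ii). So $v$ satisfies \eqref{trace} with $\lambda=\infty$, and $v=V$.

It remains to control large $|x|/\sqrt t$. For $t\ge2s$, the bound $u(t)\le P_{t/2}u(t/2)$ and \eqref{smooth} give
\[
t^au(t,x)\lesssim\mathbf P_0(|\xi_{t/2}|>|x|/2)+t^{a-d/2}\int_{|z|\ge|x|/2}u(t/2,z)\,\ell(\dd z)+e^{-ct/2}.
\]
By the first claim, this is small when $t$ and $|x|/\sqrt t$ are large.
\epf

Let $\mathcal F$ be the set of Borel functions $f:E\to[0,1]$ with bounded support and $\ell(f)>0$. For $f\in\mathcal F$, \eqref{lower} and \eqref{LLT} show that $(s,u_f)\in\mathcal U_K$ for some $s$ and $K$. Proposition \ref{P:first} then shows that
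\begin{equation}\label{inclass}
\text{there is $K$ such that $(s,u_f)\in\mathcal U_K$ for all large $s$.}
\end{equation}

Let $A$ and $x_t$ be as in Theorem \ref{thm1}, and put
\[n^{(t)}:=t^a\,\P_{x_t}\big(Z_t(A)/b_t\in\cdot\,,\ Z_t(A)>0\big).\]
By Proposition \ref{P:first} with $f=1_A$, the mass of $n^{(t)}$ tends to $F(y)$. By Lemma \ref{L:compact}(ii), $\int(1-e^{-\lambda\zeta})n^{(t)}(\dd\zeta)\to V_\lambda(1,y)$. This limit tends to $0$ as $\lambda\downarrow0$ and to $F(y)$ as $\lambda\uparrow\infty$. Hence $n^{(t)}$ converges weakly to a measure $n_y$ of mass $F(y)$ with no atom at $0$. By \eqref{LLT} and \eqref{Vbounds},
\[\int\zeta\,n^{(t)}(\dd\zeta)=\frac{t^{d/2}P_t1_A(x_t)}{\ell(A)}\to\phi(y)=\int\zeta\,n_y(\dd\zeta).\]
So
\begin{equation}\label{weak}
n^{(t)}\to n_y\quad\text{and}\quad\zeta\,n^{(t)}(\dd\zeta)\to\zeta\,n_y(\dd\zeta)\qquad\text{weakly.}
\end{equation}

\subsection{The linearized equation}

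By a \emph{modulus} we mean a bounded non-increasing function $\omega$ on $[1,\infty)$ that tends to $0$. A pair $(s,W)$, with $s\ge1$ and $W\ge0$, is \emph{$\omega$-admissible} if
\[
|rW(r,x)-U(x/\sqrt r)|\le\omega(r/s)\qquad\text{for all }r\ge s,\ x\in E .
\]

\begin{lemma}\label{L:step}
There are constants $c_0,C_0,R_0>0$ with the following property. For each $R\ge R_0$ and each modulus $\omega$, there is $D$ such that for all $\omega$-admissible $(s,W)$ and all $t\ge Ds$,
\begin{align}
\big\|R^\Lambda P^W_{t,Rt}g-\langle g\rangle_t\Phi_{Rt}\big\|_{Rt}&\le C_0R^{-\eta_0}\|g\|_t,\label{stepa}\\
R^\Lambda\int_{B_{Rt}}P^W_{t,Rt}g\,\dd\ell&\ge c_0\int_{B_t}g\,\dd\ell\qquad\text{if }g\ge0.\label{stepb}
\end{align}
Moreover, for all $\omega$-admissible $(s,W)$ and all $t\ge s$,
\begin{equation}\label{crude}
\|P^W_{s,t}g\|_t\le C_\omega\,(t/s)^{-\Lambda+\gamma/2}\,\|g\|_s .
\end{equation}
\end{lemma}
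\pf Fix $R\ge100$. Limits below are taken as $t/s\to\infty$, and are uniform in $(s,W)$ and $g$. By time reversal, for $t'>t$,
\begin{equation}\label{dual}
\int g_1\,P^W_{t,t'}g\,\dd\ell=\int g(z)\,\mathbf E_0\Big[e^{-\int_t^{t'}W(r,z-\xi_{r-t})\dd r}\,g_1(z-\xi_{t'-t})\Big]\ell(\dd z).
\end{equation}
Suppose that $z/\sqrt t\to y$ and that $t'/t$ is fixed. By Donsker's theorem, the process $(z-\xi_{t(e^\tau-1)})/\sqrt{te^\tau}$ converges to the Ornstein--Uhlenbeck process started at $y$. Jointly, the integral of $W$ in \eqref{dual} converges to the integral of $U$ along this process up to time $\log(t'/t)$.

Take $t'=Rt$ and $g_1=1_{B_{Rt}}$. Then the expectation in \eqref{dual} equals $\int_{|y'|\le1}\mathsf k_{\log R}(z/\sqrt t,y')\dd y'+o(1)$, uniformly in $z\in B_t$. By Lemma \ref{L:OU}, this proves \eqref{stepb} for large $R$.

For \eqref{stepa} it suffices to treat two cases. Suppose first that $g$ vanishes on $B_{Rt/100}$. Then \eqref{weight} and \eqref{smooth} give $\|P_{(R-1)t}|g|\|_{Rt}\lesssim R^{-q/2}\|g\|_t$. Also $|\langle g\rangle_t|\lesssim R^{\Lambda-q/2}\|g\|_t$ by Lemma \ref{L:OU}. The constants do not depend on $R$, so \eqref{stepa} holds.

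Suppose next that $g$ vanishes outside $B_{Rt/100}$, and let
\[
\mathsf Kg(x):=(Rt)^{-d/2}\int\mathsf k_{\log R}\big(z/\sqrt t,\,x/\sqrt{Rt}\big)g(z)\,\ell(\dd z).
\]
By Lemma \ref{L:OU}, \eqref{stepa} holds with $\mathsf K$ in place of $P^W_{t,Rt}$. So it suffices to show that $\|P^W_{t,Rt}g-\mathsf Kg\|_{Rt}=o(1)\|g\|_t$. By Lemmas \ref{L:OU} and \ref{L:Levy}, the region $|x|>D'\sqrt t$ contributes an arbitrarily small multiple of $\|g\|_t$ when $D'$ and $t$ are large. On the region $|x|\le D'\sqrt t$, it is enough to estimate the supremum. Let $\delta\in(0,1)$ and $t'=(R-\delta)t$. Removing the killing on $[t',Rt]$ and using \eqref{LLT} and \eqref{smooth}, we get
\[
t^{d/2}\big\|P^W_{t,Rt}g-\phi_{\delta t}*P^W_{t,t'}g\big\|_\infty\le(C\delta+o(1))\|g\|_t .
\]
Now apply \eqref{dual} with $g_1=\phi_{\delta t}(\cdot-x)$. It shows that, uniformly in $|x|\le D'\sqrt t$,
\[\phi_{\delta t}*P^W_{t,t'}g(x)=\mathsf K^\delta g(x)+o(t^{-d/2})\ell(|g|).\]
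Here $\mathsf K^\delta$ is defined like $\mathsf K$, but without killing after time $\log(R-\delta)$. The two transition densities differ by $O(\delta)$. Letting $\delta\downarrow0$ proves \eqref{stepa}.

Finally, \eqref{stepa} gives $\|P^W_{t,Rt}g\|_{Rt}\le R^{-\Lambda+\gamma/2}\|g\|_t$ for a fixed large $R$ and all $t\ge Ds$. Iterating, and using \eqref{basic} on the first and last time intervals, gives \eqref{crude}.
\epf

We now fix one reference equation. Put
\[
u_*:=u_{1_{B_1}},\qquad W_*:=\psi'(u_*),\qquad w_*(t):=P^{W_*}_{0,t}1_{B_1}.
\]
By \eqref{mto}, $w_*(t,x)=\P_x(Z_t(B_1)=1)$. By Proposition \ref{P:first}, $(1,W_*)$ is admissible for some modulus. For $t\ge s\ge1$, define
\[
\m(t):=\langle w_*(t)\rangle_t,\qquad Q_{s,t}:=\frac{\m(s)}{\m(t)}P^{W_*}_{s,t}.
\]
The function $\m$ does not depend on $q$. By \eqref{lower}, it is bounded away from $0$ and $\infty$ on compact subsets of $[1,\infty)$.

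\begin{prop}\label{P:ref}
The function $\m$ is regularly varying with index $-\Lambda$. We have $\|Q_{s,t}g\|_t\lesssim\|g\|_s$ for all $t\ge s\ge1$, and
\begin{equation}\label{proj}
\sup_{\|g\|_s\le1}\big\|Q_{s,t}g-\langle g\rangle_s\Phi_t\big\|_t\to0\qquad\text{as }s\to\infty\text{ and }t/s\to\infty .
\end{equation}
\end{prop}
\pf \textbf{Step 1.} We show that $\|w_*(t)\|_t\lesssim\m(t)$. Write $S(t)=\|w_*(t)\|_t$, $I(t)=\int_{B_t}w_*(t)\dd\ell$ and $\eps=C_0R^{-\eta_0}$. For $t\ge t_0(R)$, Lemma \ref{L:step} gives
\[
R^\Lambda S(Rt)\le C\m(t)+\eps S(t),\qquad R^\Lambda I(Rt)\ge c\,\m(t)-\eps S(t),\qquad R^\Lambda I(Rt)\ge c_0I(t),
\]
with $c,C$ independent of $R$. Eliminate $\m(t)$ from the first two inequalities, then use the third. This gives
\[
\frac{S(Rt)}{I(Rt)}\le C'+\frac{C'\eps}{c_0}\,\frac{S(t)}{I(t)} .
\]
Fix $R$ with $C'\eps/c_0\le\frac12$. If $t_0$ is large, $S/I$ is bounded on $[t_0,Rt_0]$ by \eqref{lower} and \eqref{LLT}. Hence it is bounded on $[t_0,\infty)$. Since $I\lesssim\m$, the claim follows.

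\textbf{Step 2.} By Step 1 and \eqref{stepa}, for every large $R$ and all $t\ge t_0(R)$,
\[
\|R^\Lambda w_*(Rt)-\m(t)\Phi_{Rt}\|_{Rt}\lesssim R^{-\eta_0}\m(t).
\]
Applying $\langle\cdot\rangle_{Rt}$ gives $R^\Lambda\m(Rt)/\m(t)=1+O(R^{-\eta_0})$ for large $t$. Comparing both $\m(\lambda t)$ and $\m(t)$ with $\m(t/R)$, and letting $R\to\infty$, we get $\m(\lambda t)/\m(t)\to\lambda^{-\Lambda}$. The same two estimates show that $\hat w(t):=w_*(t)/\m(t)$ satisfies $\|\hat w(t)-\Phi_t\|_t\to0$.

\textbf{Step 3.} Let $\eps\in(0,\frac12]$. By \eqref{stepa} and Step 2, there are $R$ and $s_0$ such that
\[
\|Q_{s,Rs}g-\langle g\rangle_s\hat w(Rs)\|_{Rs}\le\eps\|g\|_s,\qquad s\ge s_0 .
\]
Let $s\ge s_0$ and $\|g\|_s\le1$. Put $t_j=R^js$, $g_0=g$ and $g_{j+1}=Q_{t_j,t_{j+1}}g_j-\langle g_j\rangle_{t_j}\hat w(t_{j+1})$. Then $\|g_j\|_{t_j}\le\eps^j$. Since $Q_{r,t}\hat w(r)=\hat w(t)$, for $t\in[t_n,t_{n+1}]$ we have
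\[
Q_{s,t}g=\Big(\sum_{j<n}\langle g_j\rangle_{t_j}\Big)\hat w(t)+Q_{t_n,t}g_n .
\]
By \eqref{basic}, the last term has norm at most $C_R\eps^n$. For $n\ge1$, the sum is $\langle g\rangle_s+O(\eps)$. This proves \eqref{proj}. With $\eps=\frac12$ it also proves the uniform bound for $s\ge s_0$, and \eqref{basic} covers the times before $s_0$.
\epf

\section{Proof of the main results}\label{S:3}

We first transfer Proposition \ref{P:ref} to all the potentials that we need, keeping the same function $\m$.

\begin{prop}\label{P:key}
For each $K$ there are constants $c_K,C_K>0$ and a modulus $\omega_K$ with the following property. Let $(s,u),(s,\tilde u)\in\mathcal U_K$, let $W=\psi[u,\tilde u]$, and let $g\ge0$ with $\|g\|_s\le K$. Then there is $J\in[0,C_K]$ such that $J\ge c_K\langle g\rangle_s-\omega_K(s)$ and
\[
\Big\|\frac{\m(s)}{\m(t)}P^W_{s,t}g-J\Phi_t\Big\|_t\le\omega_K(t/s),\qquad t\ge s .
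\]
\end{prop}
\pf All constants in this proof depend only on $K$. By Proposition \ref{P:first}, the pair $(s,\psi[u,u_*])$ is admissible for a modulus that depends only on $K$, and $\|u(s)-u_*(s)\|_s\lesssim s^{d/2-a}$. So \eqref{diff} and \eqref{crude} give
\[
\|u(t)-u_*(t)\|_\infty\lesssim t^{-d/2}(t/s)^{-\Lambda+\gamma/2}s^{d/2-a}=t^{-a}(s/t)^{\gamma/2}.
\]
The same holds for $\tilde u$. By \eqref{Holder}, $\|W(t)-W_*(t)\|_\infty\lesssim t^{-1}(s/t)^\delta$ with $\delta=\gamma/(2a)$. Put $w(t)=\frac{\m(s)}{\m(t)}P^W_{s,t}g$. Comparing the Feynman--Kac weights, we obtain the pointwise relation
\begin{equation}\label{compare}
w(t)=e^{O((s/s')^\delta)}\,Q_{s',t}w(s'),\qquad s\le s'\le t .
\end{equation}
Taking $s'=s$ shows that $\|w(t)\|_t\lesssim1$. Now take $s'=Ds$, and put $J_D=\langle w(Ds)\rangle_{Ds}$. By \eqref{proj},
\[
\sup_{t\ge D^2s}\|w(t)-J_D\Phi_t\|_t\to0\qquad\text{as }D\to\infty,
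\]
uniformly in the data. Hence $J_D$ is uniformly Cauchy. Let $J$ be its limit. Taking $D=\sqrt{t/s}$ gives the stated estimate. The lower bound for $J$ follows from \eqref{compare} with $s'=s$ and from \eqref{proj}.
\epf

\begin{cor}\label{C:key}
Let $f,\tilde f,g\in\mathcal F$, $\tau\ge0$ and $W=\psi[u_f,u_{\tilde f}]$. There is $\pi\in(0,\infty)$ such that $\|\m(t)^{-1}P^W_{\tau,t}g-\pi\Phi_t\|_t\to0$ as $t\to\infty$.
\end{cor}
\pf By \eqref{inclass} and \eqref{basic}, Proposition \ref{P:key} applies with one $K$ for all large $s$, both to $P^W_{\tau,s}g$ and to $P_{s-\tau}g$. The first choice gives the convergence. For the second choice, $\langle P_{s-\tau}g\rangle_s$ stays bounded away from $0$ by \eqref{LLT}, so $J>0$ for large $s$. Since $P^W_{\tau,s}g\ge e^{-\beta s}P_{s-\tau}g$, it follows that $\pi>0$.
\epf

To pass from generating functions to individual probabilities, we need a bound at complex arguments. For $z\in\mathbb C$ with $|z|\le1$, put
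\[
G_z(t,x):=\E_x\big[z^{Z_t(A)}\big],\qquad w_z(t,x):=\E_x\big[Z_t(A)\,z^{Z_t(A)-1}\big].
\]
For real $r\in[0,1)$, \eqref{mto} gives
\begin{equation}\label{wr}
w_r(t)=P_{0,t}^{\psi'(u_f)}1_A,\qquad f=(1-r)1_A .
\end{equation}
Let $\n(b):=\m(s(b)\vee1)$. This function is regularly varying with index $-1-\kappa$, and $\n(b_t)=\m(t)$.

\begin{lemma}\label{L:complex}
There is $s_0$ such that the following holds. If $t\ge s_0$, $1\le b\le b_t$, $0\le\mathrm{Re}\,\lambda\le1$, $|\mathrm{Im}\,\lambda|\le\pi b$ and $|\lambda|\ge1$, then
\[
\|w_{e^{-\lambda/b}}(t)\|_\infty\lesssim t^{-d/2}\,\frac{\m(t)}{\n(b)}\,|\lambda|^{-1-\kappa/2}.
\]
\end{lemma}
\pf By Markov's inequality, $n_y((0,1/\eta))\ge F(y)-\eta\phi(y)$. Fix $\eta\in(0,1)$ such that this is positive for $|y|\le1$. If $|\lambda'|=\eta$ and $\mathrm{Re}\,\lambda'\ge0$, then $\mathrm{Re}(1-e^{-\lambda'\zeta})$ is non-negative for all $\zeta>0$ and positive for $0<\zeta<1/\eta$. So $\mathrm{Re}\int(1-e^{-\lambda'\zeta})n_y(\dd\zeta)>0$ for $|y|\le1$.

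By \eqref{weak} and compactness in $(\lambda',y)$, there are $c>0$ and $s_0$ such that
\[\mathrm{Re}\big(1-G_{e^{-\lambda'/b_s}}(s,x)\big)\ge2cs^{-a}\]
for all such $\lambda'$, all $s\ge s_0$ and all $x\in B_s$. Also $|1-G_z(s,x)|\lesssim s^{-a}$ by \eqref{surv}. After increasing $s_0$, we obtain
\begin{equation}\label{gap}
|G_z(s,x)|\le1-cs^{-a},\qquad x\in B_s,
\end{equation}
for $z=e^{-\lambda'/b_s}$ and $s\ge s_0$. We also take $s_0$ so large that $\inf_{B_{s_0}}P_{s_0}1_A>0$.

Now let $z=e^{-\lambda/b}$ and $s=s(\eta b/|\lambda|)\vee s_0$, so that $s\le t$. If $s>s_0$, then \eqref{gap} holds by the above. If $s=s_0$, then $|1-z|$ is bounded below. For $x\in B_{s_0}$, both $\P_x(Z_{s_0}(A)=0)$ and $\P_x(Z_{s_0}(A)=1)$ are at least some $c'>0$. So $|G_z(s_0,x)|\le1-2c'+c'|1+z|$. Since $|1+z|^2\le4-|1-z|^2$, \eqref{gap} holds in this case too, with a smaller $c$.

By the branching property at time $t-s$,
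\[
w_z(t,x)=\E_x\Big[\sum_{x'\in Z_{t-s}}w_z(s,x')\prod_{x''\in Z_{t-s}-\delta_{x'}}G_z(s,x'')\Big].
\]
Let $u$ be the solution on $[s,\infty)$ with $u(s)=cs^{-a}1_{B_s}$. Since $|w_z(s)|\le P_s1_A$, \eqref{gap} and \eqref{mto} give $|w_z(t)|\le P^{\psi'(u)}_{s,t}P_s1_A$. The pair $(s,u)$ lies in a fixed class $\mathcal U_K$. So Proposition \ref{P:key} gives $\|w_z(t)\|_\infty\lesssim t^{-d/2}\m(t)/\m(s)$. Finally $b/|\lambda|\ge1/4$, so Potter's bounds give $\m(s)\asymp\n(b/|\lambda|)\gtrsim|\lambda|^{1+\kappa/2}\n(b)$.
\epf

\noindent\textbf{Proof of Theorem \ref{thm1}: }
Part (iv) follows from \eqref{diff} and Corollary \ref{C:key}, with $f=1_{A'}$, $\tilde f=1_A$ and $g=1_{A'\setminus A}$.

\textbf{Step 1: fixed $k$.} By \eqref{wr} and Corollary \ref{C:key}, for each $r\in[0,1)$ the power series
\[
\frac{t^{d/2}w_r(t,x_t)}{\m(t)\Phi(y)}=\sum_{k\ge1}\frac{t^{d/2}\,\P_{x_t}(Z_t(A)=k)}{\m(t)\Phi(y)}\,kr^{k-1}
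\]
converges to a finite limit that does not depend on $(x_t)$ or $y$. The coefficients are non-negative, so they converge too. Thus the limit has the form $\sum_k\pi_k(A)kr^{k-1}$.

To see that $\pi_k(A)>0$, let $g=\P_\cdot(Z_\tau(A)=k)$ for a small $\tau>0$. With positive probability, exactly $k$ particles are alive at time $\tau$ and their displacements $\Delta_1,\dots,\Delta_k$ are so small that $\ell(\bigcap_i(A-\Delta_i))>0$. So $\ell(g)>0$. Consider the event that one particle of $Z_{t-\tau}$ has $k$ descendants in $A$ at time $t$ and the others have none. By \eqref{mto},
\[\P_x(Z_t(A)=k)\ge P^{\psi'(u_{1_A})}_{\tau,t}g(x).\]
Corollary \ref{C:key}, applied to the restriction of $g$ to a large ball, gives $\pi_k(A)>0$.

\textbf{Step 2: real arguments close to $1$.} Let $b$ be large, $s=s(b)$, $r=e^{-1/b}$ and $f=(1-r)1_A$. By \eqref{smooth}, $\int_0^s\|P_\tau f\|_\infty^{1/a}\dd\tau\lesssim b^{-1/a}s^{1-d/(2a)}\lesssim1$. So \eqref{lower} gives $u_f(s)\asymp b^{-1}P_s1_A$ and $w_r(s)\asymp P_s1_A$. Hence Proposition \ref{P:key} applies with $K$ independent of $b$. It provides a modulus $\omega$ and bounded numbers $J(b)$, with $\liminf_{b\to\infty}J(b)>0$, such that for $b_t\ge b$,
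\begin{equation}\label{real}
\sup_{x\in E}\Big|\frac{t^{d/2}\,\n(b)}{\ell(A)\,\m(t)}\,w_{e^{-1/b}}(t,x)-J(b)\Phi(x/\sqrt t)\Big|\le\omega(b_t/b).
\end{equation}
On the other hand, for $\mathrm{Re}\,\lambda\ge0$, \eqref{weak} gives
\begin{equation}\label{macro}
\frac{t^{d/2}}{\ell(A)}\,e^{-\lambda/b_t}\,w_{e^{-\lambda/b_t}}(t,x_t)=\int\zeta e^{-\lambda\zeta}n^{(t)}(\dd\zeta)\to\int\zeta e^{-\lambda\zeta}n_y(\dd\zeta).
\end{equation}
For real $\lambda\ge1$, the limit is $\partial_\lambda V_\lambda(1,y)$. Take $b=b_t/\lambda$ in \eqref{real} and let $t\to\infty$. We get
\[
\limsup_{b\to\infty}\big|\lambda^{1+\kappa}\partial_\lambda V_\lambda(1,y)-J(b)\Phi(y)\big|\le\omega(\lambda).
\]
Letting $\lambda\to\infty$, we see that $J(b)$ converges to some $c_*\in(0,\infty)$, and that
\begin{equation}\label{Vlambda}
\sup_{y\in\R^d}\big|\lambda^{1+\kappa}\partial_\lambda V_\lambda(1,y)-c_*\Phi(y)\big|\to0\qquad\text{as }\lambda\to\infty.
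\end{equation}
In particular $c_*$ does not depend on $A$. Put $c_\star:=c_*/\Gamma(1+\kappa)$.

\textbf{Step 3: intermediate $k$.} Let $k,t\to\infty$ along any sequence with $k/b_t\to0$. For $\mathrm{Re}\,\lambda>0$, put
\[
\Psi(\lambda):=\frac{t^{d/2}\,\n(k)}{\ell(A)\,\m(t)}\,w_{e^{-\lambda/k}}(t,x_t).
\]
For real $\lambda>0$, \eqref{real} with $b=k/\lambda$ gives $\Psi(\lambda)\to c_*\Phi(y)\lambda^{-1-\kappa}$. Since $\Psi$ is analytic and $|\Psi(\lambda)|\le\Psi(\mathrm{Re}\,\lambda)$, Vitali's theorem extends this to $\mathrm{Re}\,\lambda>0$. Cauchy's formula on the circle $|z|=e^{-1/k}$ reads
\[
\frac{t^{d/2}\,\n(k)}{\ell(A)\,\m(t)}\,k^2\,\P_{x_t}(Z_t(A)=k)=\frac1{2\pi}\int_{-\pi k}^{\pi k}e^{(1+i\vartheta)(1-1/k)}\,\Psi(1+i\vartheta)\,\dd\vartheta .
\]
By Lemma \ref{L:complex}, the integrand is $O((1+|\vartheta|)^{-1-\kappa/2})$. Also $\frac1{2\pi}\int_\R e^{1+i\vartheta}(1+i\vartheta)^{-1-\kappa}\dd\vartheta=1/\Gamma(1+\kappa)$. So dominated convergence gives
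\begin{equation}\label{inter}
\P_{x_t}(Z_t(A)=k)\sim\frac{c_\star\,\ell(A)}{k^2\,\n(k)}\,\Phi(y)\,t^{-d/2}\,\m(t).
\end{equation}
Let $t$ grow fast enough with $k$, and compare with Step 1. This gives the asymptotics of $\pi_k(A)$ in (iii). Thus the equivalence in (i) holds along every sequence with $k$ constant, and along every sequence with $k\to\infty$ and $k=o(b_t)$. This proves (i).

\textbf{Step 4: large $k$.} Let $\hat\nu_t$ be the Fourier transform of $\zeta n^{(t)}(\dd\zeta)$, and $\hat\nu$ that of $\zeta n_y(\dd\zeta)$. Then
\[
t^ak\,\P_{x_t}(Z_t(A)=k)=\frac1{2\pi}\int_{-\pi b_t}^{\pi b_t}e^{-i\vartheta k/b_t}\,\hat\nu_t(\vartheta)\,\dd\vartheta .
\]
By \eqref{macro}, $\hat\nu_t\to\hat\nu$ pointwise. By Lemma \ref{L:complex} with $b=b_t$, we have $|\hat\nu_t(\vartheta)|\lesssim(1+|\vartheta|)^{-1-\kappa/2}$ for $|\vartheta|\le\pi b_t$. So $\hat\nu_t1_{[-\pi b_t,\pi b_t]}\to\hat\nu$ in $L^1(\R)$, and (ii) follows by Fourier inversion.

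Finally, \eqref{inter} says that
\[t^ak\,\P_{x_t}(Z_t(A)=k)\sim c_\star\Phi(y)\,\frac{b_t\,\n(b_t)}{k\,\n(k)}.\]
If $k/b_t\to\zeta>0$, then the left side tends to $\zeta\mathsf f_y(\zeta)$ and the right side to $c_\star\Phi(y)\zeta^\kappa$. Given $\zeta_j\downarrow0$, apply \eqref{inter} with $k_j=\lfloor\zeta_jb_{t_j}\rfloor$ and $t_j$ growing fast enough. This gives $\zeta_j\mathsf f_y(\zeta_j)\sim c_\star\Phi(y)\zeta_j^\kappa$, which completes (iii).
\epf

\noindent\textbf{Proof of Theorem \ref{thm2}: }
It suffices to show that $\mathsf l(t):=t^{-\Lambda}/\m(t)$ converges in $(0,\infty)$, since the limit can be absorbed into the constants $\pi$. Let $\mathcal A$ be the generator of $\xi$ and $\nu$ its L\'evy measure.

\textbf{Step 1: approximate solutions.} We will choose smooth non-decreasing functions $\sigma(t)\to1$ and $c(t)\to\mathcal C$. For $G\in\{F,\Phi\}$, put $G^t(x)=t^{-d/2}G(x/(\sigma(t)\sqrt t))$, and let
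\[
\tilde V(t):=\frac{\mathcal C}{c(t)}\,t^{d/2-a}F^t,\qquad\tilde w(t):=t^{-\Lambda}\Phi^t .
\]
We work on $[t_0,\infty)$ with $t_0$ large, so that $\tilde V\le1$. We claim that the choice can be made so that
\begin{equation}\label{resid}
\begin{split}
\|(\partial_t-\mathcal A)\tilde V+\psi(\tilde V)\|_t&\le\mathsf e(t)\,t^{d/2-a-1},\\
\|(\partial_t-\mathcal A)\tilde w+\psi'(\tilde V)\tilde w\|_t&\le\mathsf e(t)\,t^{-\Lambda-1},
\end{split}
\end{equation}
where $\int_{t_0}^\infty\mathsf e(t)\,\dd t/t<\infty$ in case (a), and $\mathsf e(t)=Ct^{-\delta'}$ for some $\delta'>0$ in case (b). Below, $\delta$ is small and $\zeta=|z|/\sqrt t$.

In case (b), take $\sigma\equiv1$ and $c\equiv\mathcal C$. We may choose $q$ so that $\mathbf E_0|\xi_1|^{(q\vee2)+\delta}<\infty$. By {\bf(H2)}, $(\mathcal A-\frac12\Delta)G^t$ is the integral against $\nu(\dd z)$ of the second-order Taylor remainder of $G^t(\cdot+z)$. By Lemma \ref{L:spec}(ii), the norm $\|\cdot\|_t$ of this remainder is $O(\zeta^{2+\delta})$ for $\zeta\le1$ and $O(\zeta^{q\vee2})$ for $\zeta>1$. So $\|(\mathcal A-\frac12\Delta)G^t\|_t\lesssim t^{-1-\delta/2}$. Now \eqref{resid} follows from \eqref{PDE}, \eqref{linsol} and the assumption on $\psi'$.

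In case (a), $a=d=1$, and we choose $q\in(2\Lambda,2)$. Let $\sigma_0^2$ be the Gaussian coefficient of $\xi$, and put
\[
\sigma(t)^2:=\sigma_0^2+\int\frac{tz^2}{t+z^2}\,\nu(\dd z),\qquad c(t):=\frac t2\,\psi'(1/t).
\]
The function $c$ is non-decreasing because $\psi'$ is concave. We have
\[
\Big(\mathcal A-\frac{\sigma(t)^2}2\partial_x^2\Big)G^t=\int\Big(G^t(\cdot+z)-G^t-z\,\partial_xG^t-\frac12\,\frac{tz^2}{t+z^2}\,\partial^2_xG^t\Big)\nu(\dd z).
\]
The integrand has norm $O(\zeta^{2+\delta}\wedge\zeta^q)$. So the left side has norm $O(\mathsf e_1(t)/t)$, where $\mathsf e_1(t):=t\int(\zeta^{2+\delta}\wedge\zeta^q)\,\nu(\dd z)$. Since $q<2$, Fubini's theorem gives
\[\int_0^\infty\mathsf e_1(t)\,\frac{\dd t}t\lesssim\int z^2\,\nu(\dd z)<\infty.\]
Next choose $j_0$ with $\tilde V(t)\le2^{j_0}/t$. We have $\psi'(v)=2vc(1/v)$, and $c$ is monotone. So
\[
\mathsf e_2(t):=\sup_{v\le2^{j_0}/t}t\,|\psi'(v)-2c(t)v|\lesssim\sum_{j\ge-j_0}2^{-j}\,|c(2^jt)-c(t)| .
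\]
Since $c$ is monotone and bounded, $\int_{t_0}^\infty|c(2^jt)-c(t)|\,\dd t/t\lesssim|j|$. Hence $\int_{t_0}^\infty\mathsf e_2(t)\,\dd t/t<\infty$. Note also that $|\psi(\tilde V)-c\tilde V^2|\le\mathsf e_2\tilde V/t$.

Apart from terms containing $\sigma'$ or $c'$, \eqref{PDE} and \eqref{linsol} give $\partial_t\tilde V=\frac{\sigma^2}2\partial_x^2\tilde V-c\tilde V^2$ and $\partial_t\tilde w=\frac{\sigma^2}2\partial_x^2\tilde w-2c\tilde V\tilde w$. Thus \eqref{resid} holds with $\mathsf e=C(\mathsf e_1+\mathsf e_2+t\sigma'+tc')$.

\textbf{Step 2: comparison.} The difference $\tilde V-u_*$ solves the linear equation with potential $W=\psi[\tilde V,u_*]$ and with the first residual in \eqref{resid} as a source. The pairs $(r,W)$, $r\ge t_0$, are admissible for one modulus. By Duhamel's formula and \eqref{crude},
\[
t^a\|\tilde V(t)-u_*(t)\|_\infty\lesssim\bar{\mathsf e}(t):=t^{-\gamma/2}+\int_{t_0}^t(r/t)^{\gamma/2}\,\mathsf e(r)\,\frac{\dd r}r .
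\]
Put $\mathsf e_*=\mathsf e+\bar{\mathsf e}^{1/a}$. In both cases $\int_{t_0}^\infty\mathsf e_*(t)\,\dd t/t<\infty$. By \eqref{Holder} and \eqref{resid}, $\|(\partial_t-\mathcal A+W_*)\tilde w\|_t\lesssim\mathsf e_*(t)\,t^{-\Lambda-1}$. Apply Duhamel's formula again, divide by $\m(t)$, and use Proposition \ref{P:ref}. For $t\ge s\ge t_0$, this gives
\[
\mathsf l(t)\,\langle\Phi^t\rangle_t=\mathsf l(s)\,\langle Q_{s,t}\Phi^s\rangle_t+O\Big(\int_s^t\mathsf l(r)\,\mathsf e_*(r)\,\frac{\dd r}r\Big).
\]
Here $\langle\Phi^t\rangle_t\to1$. Gronwall's lemma first gives $\mathsf l(t)\lesssim\mathsf l(s)$ for $t\ge s$. Then \eqref{proj} gives $\mathsf l(t)/\mathsf l(s)\to1$ as $s\to\infty$ and $t/s\to\infty$. Hence $\mathsf l$ converges in $(0,\infty)$.
\epf

For Theorem \ref{thm3} we first consider functions of product form,
\begin{equation}\label{product}
\Theta=\Pi_g-\Pi_f,\qquad\text{where }g,\ f,\ f-g\in\mathcal F .
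\end{equation}
The choice $g=1_A$, $f=1_{A'}$ gives the patterns of the second kind. Put
\[
w(t):=\E_\cdot\,\Theta(Z_t)=u_f(t)-u_g(t),\qquad\bar w(t):=P^{\psi'(u_g)}_{0,t}(f-g).
\]
By \eqref{diff} and Corollary \ref{C:key}, there are positive constants $\pi=\pi(\Theta)$ and $\bar\pi$ such that
\begin{equation}\label{wasym}
\|w(t)/\m(t)-\pi\Phi_t\|_t\to0,\qquad\|\bar w(t)/\m(t)-\bar\pi\Phi_t\|_t\to0 .
\end{equation}
Write $\Theta_x(\mu)=\Theta(\mu(x+\cdot))$ and $\mathcal N(\mu)=\int\Theta_x(\mu)\,\ell(\dd x)$. Let $M_t=t^a\m(t)$, which is regularly varying with positive index $a-\Lambda$. The next lemma takes the place of a second moment bound for $\mathcal N(Z_t)$.

\begin{lemma}\label{L:rooted}
For $s,D\ge1$ and $x\in E$, we have $\E_x[\Theta(Z_s);\ \mathcal N(Z_s)>DM_s]\lesssim D^{-1/a}\,\bar w(s,x)$.
\end{lemma}
\pf We have $\Theta(\mu)\le\bar\Theta(\mu):=\sum_{z\in\mu}(f-g)(z)\Pi_g(\mu-\delta_z)$, and $\E_x\bar\Theta(Z_s)=\bar w(s,x)$ by \eqref{mto}. The identity
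\[\Theta(\mu+\mu')=\Theta(\mu)\Pi_g(\mu')+\Pi_f(\mu)\Theta(\mu')\]
shows that $\mathcal N$ is subadditive. Also $\mathcal N(\delta_z)=\ell(f-g)$. Let $\lambda=1/(DM_s)$. In the spine formula, bound $\mathcal N(Z_s)$ by the sum of the contributions of the marked particle and of the families it releases. This gives
\[
\E_x\big[\bar\Theta(Z_s)e^{-\lambda\mathcal N(Z_s)}\big]\ge e^{-\lambda\ell(f-g)}\,P_{0,s}^{\psi'(\hat u)}(f-g)(x),
\]
where $\hat u(r,z):=1-\E_z[\Pi_g(Z_r)e^{-\lambda\mathcal N(Z_r)}]$. Now
\[0\le\hat u(r)-u_g(r)\le\lambda\,\E\,\mathcal N(Z_r)=\lambda\,\ell(w(r))\lesssim\lambda\,\m(r\vee1).\]
Since $\Lambda<a$, \eqref{Holder} and Karamata's theorem give
\[
\int_0^s\|\psi'(\hat u(r))-\psi'(u_g(r))\|_\infty\,\dd r\lesssim\lambda^{1/a}\,s\,\m(s)^{1/a}=D^{-1/a}.
\]
Also $\lambda\lesssim1/D$. Hence $\E_x[\bar\Theta(Z_s)(1-e^{-\lambda\mathcal N(Z_s)})]\lesssim D^{-1/a}\bar w(s,x)$, and the lemma follows.
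\epf

Fix a continuous $\chi:\R^d\to[0,1]$ with compact support. For a finite measure $\mu$, put
\[
I_\eps(\mu):=\iint\chi(x)\chi(x')\,\mathsf S_\eps(\mu,x)\,\mathsf S_\eps(\mu,x')\,e^{-\mu(V(\eps,\cdot-x)\vee V(\eps,\cdot-x'))}\,\dd x\,\dd x' .
\]

\begin{lemma}\label{L:det}
As $\eps\downarrow0$, uniformly over $\mu$ with $\mu(\R^d)\le1/\eps$,
\[
I_\eps(\mu)\le L_\eps(\mu;\chi)^2+o(1)\big(1+L_\eps(\mu;\chi)\big).
\]
\end{lemma}
\pf Put $l=\log(1/\eps)$, and drop $\eps$ and $\mu$ from $\mathsf S$ and $\mathsf T$. Call a quantity negligible if it is $O(\eps^n)$ for every $n$. Note that $\mathsf S$ is bounded by a power of $1/\eps$.

If $|x-x'|>l\sqrt\eps$, then $\mu(V(\eps,\cdot-x)\wedge V(\eps,\cdot-x'))$ is negligible by \eqref{Fdecay}. So these pairs contribute at most $L_\eps(\mu;\chi)^2$ plus a negligible amount.

For the other pairs, by symmetry we may assume that $\mathsf S(x')\le\mathsf S(x)$, at the cost of a factor $2$. So they contribute at most $C(l\sqrt\eps)^d\int\chi\,\mathsf S^2e^{-\mathsf T}\dd x$. The part of this integral where $\mathsf T>l^2$ is negligible. By Lemma \ref{L:OU} and \eqref{Vbounds}, $\Phi(y)\lesssim l^{2\Lambda}F(y)$ for $|y|\le l$, while $\Phi(y)$ is negligible for $|y|>l$. Thus $\mathsf S\lesssim\eps^{-\gamma}l^{2\Lambda}\mathsf T+1$. The remaining part is therefore at most $C\eps^{d/2-\gamma}l^{d+2\Lambda+2}L_\eps(\mu;\chi)$. Since $\gamma<\frac12\le\frac d2$, the lemma follows.
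\epf

\noindent\textbf{Proof of Theorem \ref{thm3}: }
Let $\Q_t=\P_{x_t}(\cdot\mid Z_{t/2}\ne0)$ and $\Q=\N_y(\cdot\mid X_{1/2}\ne0)$. Throughout, $\eps<\frac12$.

\textbf{Step 1: the limit objects.} For bounded $f_0,g_0\ge0$, differentiating the Laplace functional gives
\[
\E_\mu\big[X_r(g_0)e^{-X_r(f_0)}\big]=\mu(g_r)\,e^{-\mu(v_{f_0}(r))},\qquad\N_y\big[X_r(g_0)e^{-X_r(f_0)}\big]=g_r(y).
\]
Here $g_r$ is the bounded solution of $\partial_rg_r=\frac12\Delta g_r-\varphi'(v_{f_0})g_r$ with initial value $g_0$. Take $f_0=V(\eps,\cdot-x)$ and $g_0=\eps^{-\Lambda}\Phi_\eps(\cdot-x)$, and use \eqref{linsol}. We see that, as $\eps\downarrow0$, $L_\eps(X_{1-\eps};\cdot)$ is a measure-valued martingale under $\Q$, with $\N_y$-mean $\Phi(x-y)\dd x$. By Doob's inequality these measures are a.s.\ tight. So they converge weakly a.s.\ to a finite measure $L$. The extinction time has no atom at $1$, so $L=0$ a.e.\ on $\{X_1=0\}$.

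We also need the classical fact that
\begin{equation}\label{fdd}
\big((Z^{(t)}_{1-\eps},Z_1^{(t)}),\Q_t\big)\ \stackrel{\mathrm d}{\Longrightarrow}\ \big((X_{1-\eps},X_1),\Q\big).
\end{equation}
To check it here, suppose that $t^af_t(\sqrt t\,\cdot)$ converges, boundedly and locally uniformly, to a continuous $f_0$. By Lemma \ref{L:compact}(i), \eqref{evol} and the central limit theorem, the $t$-rescalings of $u_{f_t}$ converge to $v_{f_0}$. Applying this twice and using \eqref{surv} gives the convergence of the joint Laplace functionals.

\textbf{Step 2: a conditional law of large numbers.} Let $\Theta$ be as in \eqref{product}, and write $N=N_t^\Theta(\chi)$. Put $\mu^t=Z^{(t)}_{1-\eps}$ and $\mathsf L=L_\eps(\mu^t;\chi)$. We claim that for every $\eta>0$,
\begin{equation}\label{LLN}
\lim_{\eps\downarrow0}\ \limsup_{t\to\infty}\ \Q_t\big(|N-\pi(\Theta)\,\mathsf L|>\eta\big)=0 .
\end{equation}
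Let $s=\eps t$ and $\delta=\eps^{(a-\Lambda)/2}$. Let $\mathcal G$ be the history of the process up to time $t-s$, and let $z_j$ be the positions of the particles at that time. Let $\mu_j$ be the point measure of the descendants of $z_j$ at time $t$. Given $\mathcal G$, the $\mu_j$ are independent. Define
\[
N_j:=\frac1{M_t}\int\chi\Big(\frac x{\sqrt t}\Big)\,\Theta_x(\mu_j)\prod_{i\ne j}\Pi_g\big(\mu_i(x+\cdot)\big)\,\ell(\dd x),
\]
and put $\tilde N:=\sum_jN_j$ and $\hat N:=\sum_jN_j1_{\{\mathcal N(\mu_j)\le\delta M_t\}}$.

Write $o_{\mathrm P}(1)$ for terms that tend to $0$ in $\Q_t$-probability as $t\to\infty$, with $\eps$ fixed. The total mass of $\mu^t$ is tight by \eqref{fdd}. So \eqref{wasym} gives, uniformly in $x$,
\[
\frac{t^{d/2}}{M_t}\sum_jw(s,z_j-x)=\pi\,\mathsf S_\eps\Big(\mu^t,\frac x{\sqrt t}\Big)+o_{\mathrm P}(1).
\]
The same holds for $\bar w$ with $\bar\pi$. By Proposition \ref{P:first}, $t^au_g(s,z)-V(\eps,z/\sqrt t)\to0$ uniformly in $z$. Hence, uniformly in $x$,
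\[\prod_i(1-u_g(s,z_i-x))=\exp\{-\mathsf T_\eps(\mu^t,x/\sqrt t)\}+o_{\mathrm P}(1),\]
and this remains true if one or two factors are omitted. Therefore
\begin{equation}\label{m1}
\E[\tilde N\mid\mathcal G]=\pi\mathsf L+o_{\mathrm P}(1).
\end{equation}

By Bonferroni's inequalities,
\[
0\le\sum_j\Theta_x(\mu_j)\prod_{i\ne j}\Pi_g\big(\mu_i(x+\cdot)\big)-\Theta_x(Z_t)\le\sum_{i\ne j}\Theta_x(\mu_i)\Theta_x(\mu_j).
\]
The conditional mean of the right side is at most $(\sum_jw(s,z_j-x))^2$. Moreover $M_tt^{-d/2}\to0$, because $\gamma>0$. This gives the first estimate below. The second follows from Lemma \ref{L:rooted} with $D=\delta M_t/M_s$, which tends to $1/\delta$:
\begin{equation}\label{m2}
\E\big[|\tilde N-N|\bigm|\mathcal G\big]=o_{\mathrm P}(1),\qquad\E\big[|\tilde N-\hat N|\bigm|\mathcal G\big]\le C\delta^{1/a}\mathsf L+o_{\mathrm P}(1).
\end{equation}

The diagonal terms of $\hat N^2$ add up to at most $\delta\tilde N$. For the off-diagonal terms, note that
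\[
\E\big[\Pi_g(\mu_i(x+\cdot))\,\Pi_g(\mu_i(x'+\cdot))\bigm|\mathcal G\big]\le1-u_g(s,z_i-x)\vee u_g(s,z_i-x').
\]
Thus, for $j\ne j'$, $M_t^2\,\E[N_jN_{j'}\mid\mathcal G]$ is at most the integral of
\[
\chi\Big(\frac x{\sqrt t}\Big)\chi\Big(\frac{x'}{\sqrt t}\Big)\,w(s,z_j-x)\,w(s,z_{j'}-x')\prod_{i\ne j,j'}\big(1-u_g(s,z_i-x)\vee u_g(s,z_i-x')\big)
\]
with respect to $\ell(\dd x)\ell(\dd x')$. Summing over $j\ne j'$ and passing to the limit as before, we get
\begin{equation}\label{m3}
\E[\hat N^2\mid\mathcal G]\le\delta\pi\mathsf L+\pi^2I_\eps(\mu^t)+o_{\mathrm P}(1).
\end{equation}

Combine \eqref{m1}--\eqref{m3} with Lemma \ref{L:det}. There is a deterministic $\eta(\eps)$, tending to $0$ with $\eps$, such that on $\{\mu^t(\R^d)\le1/\eps\}$,
\[
\E\big[(\hat N-\pi\mathsf L)^2\bigm|\mathcal G\big]\le\eta(\eps)(1+\mathsf L)^2+o_{\mathrm P}(1).
\]
The map $\mu\mapsto L_\eps(\mu;\chi)$ is continuous. So, by \eqref{fdd} and Step 1, $\mu^t(\R^d)$ and $\mathsf L$ converge in law to variables whose means do not depend on $\eps$. Now \eqref{LLN} follows from the last display, \eqref{m2} and the conditional Markov inequality.

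\textbf{Step 3: exactly $k$ particles.} For $r\in(0,1)$, the function $\Theta^r(\mu)=r^{\mu(A)}1_{\{\mu(A)>0\}}$ has the form \eqref{product}, with $g=(1-r)1_A$ and $f=1_A$. By Step 1 of the proof of Theorem \ref{thm1}, $\pi(\Theta^r)=\sum_n\pi_n(A)r^n$.

Let $\Theta=1_{\{\mu(A)=k\}}$ and $\eta>0$. By the Weierstrass theorem on $\{0\}\cup\{2^{-n}:n\ge1\}$, there is a polynomial $\mathsf P$ such that
\[|1_{\{n=k\}}-2^{-n}\mathsf P(2^{-n})|\le\eta2^{-n}\qquad\text{for all }n\ge1.\]
So some finite linear combination $\Theta'$ of the functions $\Theta^r$ satisfies $|\Theta-\Theta'|\le\eta\Theta^{1/2}$. Extending $\pi$ by linearity, we also have $|\pi_k(A)-\pi(\Theta')|\le\eta\pi(\Theta^{1/2})$.

By \eqref{wasym} and \eqref{surv}, for $\Theta''$ of the form \eqref{product} and bounded continuous $\chi'$,
\begin{equation}\label{mean}
\Q_t\big[N_t^{\Theta''}(\chi')\big]\to\frac{\pi(\Theta'')}{\N_y(X_{1/2}\ne0)}\int\chi'(x)\,\Phi(x-y)\,\dd x .
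\end{equation}
In particular $\limsup_t\Q_t|N_t^\Theta(\chi)-N_t^{\Theta'}(\chi)|\lesssim\eta$. Since \eqref{LLN} holds for $\Theta'$ and $\eta$ is arbitrary, \eqref{LLN} holds for $\Theta$. It thus holds for every pattern.

\textbf{Step 4: conclusion.} By \eqref{LLN}, \eqref{fdd} and Step 1, $(Z_1^{(t)},(N_t^{\Theta_i}(\chi_i))_{i\le n})$ under $\Q_t$ converges in law to $(X_1,(\pi(\Theta_i)L(\chi_i))_{i\le n})$ under $\Q$, for all continuous $\chi_i$ with compact support. By \eqref{mean} and the bound $1_{\{\mu(A)=k\}}\le2^k\Theta^{1/2}$, the mass outside a large ball has small mean. So the convergence holds for the weak topology. All components vanish on $\{Z_t=0\}$, respectively on $\{X_1=0\}$, and $\Q_t(Z_t=0)\to\Q(X_1=0)$ by \eqref{surv}. This proves (ii).

Let $\Theta$ be a pattern of the second kind. Integrating Lemma \ref{L:rooted} over $x$, with $s=t$, gives
\[\Q_t\big[N_t^\Theta(\R^d);\ N^\Theta_t(\R^d)>D\big]\lesssim D^{-1/a}.\]
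So $N_t^\Theta(\chi)$ is uniformly integrable, and \eqref{mean} gives $\N_y(L(\chi))=\int\chi(x)\Phi(x-y)\dd x$.

Finally let $\alpha=2$, so that $1+\kappa=2\lambda_0$. By \cite[Theorem 1.1]{Hughes} and a rescaling of mass, $\lambda^{2\lambda_0}\int\chi\,Y_1e^{-\lambda Y_1}\dd x$ converges to $L^{\mathrm H}(\chi)$ in $L^2(\N_y)$. Recall that $\E_\mu e^{-\lambda Y_\eps(x)}=e^{-\mu(V_\lambda(\eps,\cdot-x))}$; see \cite{MMP}. So the conditional expectation of this variable given $(X_r)_{r\le1-\eps}$ is
\[
\int\chi(x)\,X_{1-\eps}\big(\lambda^{1+\kappa}\partial_\lambda V_\lambda(\eps,\cdot-x)\big)\,e^{-X_{1-\eps}(V_\lambda(\eps,\cdot-x))}\,\dd x .
\]
By the scaling $V_\lambda(\eps,x)=\eps^{-1}V_{\lambda\sqrt\eps}(1,x/\sqrt\eps)$ and \eqref{Vlambda}, this tends to $c_*L_\eps(X_{1-\eps};\chi)$ as $\lambda\to\infty$. Hence
\[\Q\big[L^{\mathrm H}(\chi)\bigm|(X_r)_{r\le1-\eps}\big]=c_*L_\eps(X_{1-\eps};\chi).\]
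The measure $L^{\mathrm H}$ is a function of $X_1$, and $X$ is continuous. Letting $\eps\downarrow0$ gives $L^{\mathrm H}=c_*L$.
\epf

\section{Proof of Lemma \ref{L:spec}}\label{S:4}

\noindent\textbf{Proof of Lemma \ref{L:spec}: }
We start with (ii). By \eqref{PDE} and \eqref{linsol},
\begin{equation}\label{profiles}
\begin{split}
\tfrac12\Delta F+\tfrac12y\cdot\nabla F+(a-U/\alpha)F&=0,\\
\tfrac12\Delta\Phi+\tfrac12y\cdot\nabla\Phi+(\Lambda+\tfrac d2-U)\Phi&=0 .
\end{split}
\end{equation}
The bound on $h$ in Lemma \ref{L:OU} was proved without using the present lemma. Together with \eqref{Fdecay}, it shows that $F$ and $\Phi$ are bounded by a polynomial times $\phi$. Rescale the ball with center $y$ and radius $1/(1+|y|)$ to unit size. The equations \eqref{profiles} then have uniformly bounded coefficients. By interior gradient estimates, $|\nabla F|$ is also bounded by a polynomial times $\phi$. In particular $U=\alpha\mathcal CF^{\alpha-1}$ is uniformly H\"older continuous. Schauder's estimates on the same balls give (ii).

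For (i), we use the identity
\[\tfrac12\Delta(g\phi)+\tfrac12y\cdot\nabla(g\phi)+\big(\tfrac d2-U\big)g\phi=-\phi\,Hg.\]
Put $g_0=F/\phi$ and $g_1=\partial_{y_1}F/\phi$. The first equation in \eqref{profiles} and its derivative in $y_1$ give
\[
Hg_0=\Big(a-\frac d2\Big)g_0+\Big(1-\frac1\alpha\Big)Ug_0,\qquad Hg_1=\Big(a-\frac d2+\frac12\Big)g_1 .
\]
Both functions grow at most polynomially, and $H$ is essentially self-adjoint on $C_c^\infty(\R^d)$. So both belong to the domain of $H$. Taking the inner product of the first equation with $h$, we get
\[\gamma\int hF\,\dd y=\Big(1-\frac1\alpha\Big)\int hUF\,\dd y>0.\]
The eigenfunction $g_1$ is non-zero and odd in $y_1$, so it is not a multiple of $h$. Since $\Lambda$ is simple and is the lowest eigenvalue, $\Lambda<a-\frac d2+\frac12$. That is, $\gamma<\frac12$.
\epf

\end{document}
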